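# Quantum Hysteresis in the Dicke Model: A Many-Level Landau–Zener–Stückelberg Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the state of a resonant Dicke system of $N$ qubits after its coupling has been ramped across the superradiant transition and back in a time proportional to $N$. The state is given by an explicit series, with an error that is proved to vanish as a power of $N$. The return fidelity is a Stückelberg sum over infinitely many levels, and the same series yields the light-matter entropy left by the cycle. In contrast to a two-level system, no tuning of the interference phases makes the cycle reversible. We also obtain the period and the mean value of the fringes, and show that the return fidelity passes from zero to one on the time scale $N$, whatever these phases are.

## I. Introduction

Atom-cavity experiments can drive a collective light-matter coupling through the superradiant quantum phase transition (QPT) [1] and record the hysteresis that follows when the drive is reversed [2]. For coherent control, the basic question is what state such a cycle leaves behind.

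Gómez-Ruiz, Acevedo, Quiroga, Rodríguez and Johnson [3] studied this question numerically in the closed Dicke model (DM); see also [4]. For slow cycles they found complicated oscillations of the final fidelity, together with residual light-matter entanglement. They interpreted the slowest cycles with the two-level Landau–Zener–Stückelberg (LZS) formula, and left open whether it extends to a formal description of the DM.

Much is known about a single passage. The product of $N$ and the ramp velocity is the scaling variable [5]. The semiclassical dynamics reduces to the Painlevé II equation [6], whose connection formulas are known [7] and have recently been generalized [8]. The integrable driven Tavis–Cummings model has $q$-deformed transition probabilities, including Euler distributions [9]. Its scattering phases and its semiclassical universality were studied in [10]. Cycles have been solved for quadratic Hamiltonians [11] and for free-fermion chains [12]. Tarantelli and Vicari [13] found that rapidly oscillating phases obstruct a scaling limit on the return leg of a quantum round trip. None of these works gives the final state of the non-integrable DM.

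Here we obtain that state for cycle times $\tau\propto N$, the range in which many levels interfere. In particular, the return fidelity is

$$F(\tau)=\Big|\sum_{n\ge0}P_n\,e^{-i\Theta_n}\Big|+O(N^{-c}),\qquad c>0,$$

with explicit weights and phases. The weights are of the Euler type familiar from [9], and we claim no novelty for their form. The new content is the complete round trip: its phases, its final state, the error bound, and the consequences for reversibility and entanglement.

Section II sets up the DM. Section III analyzes the stages of the cycle. Section IV states and proves the main result and applies it to the fidelity and the von Neumann entropy. Section V concludes.

## II. The Dicke model on both sides of its QPT

As in [3], the qubits and the field are resonant, with unit frequency:

$$H=J_z+a^\dagger a+\frac{2\lambda}{\sqrt N}J_x(a+a^\dagger),\qquad J=N/2 .\tag{1}$$

Put $\kappa=2\lambda$, and let $\delta=|\kappa-1|$ be the distance to the QPT. Let $X,p_X$ be the field quadratures. We use the Holstein–Primakoff representation

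$$J_z=b^\dagger b-\tfrac N2,\qquad J_x=\sqrt{\tfrac N2}\,y_N,\qquad y_N=\frac{b^\dagger f+fb}{\sqrt2},\qquad f=\sqrt{1-b^\dagger b/N},$$

and write $y,p_y$ for the quadratures of $b$. Setting $f=0$ for $b^\dagger b>N$ extends the operators to the two-mode Fock space. They then commute with the projector onto the physical subspace $b^\dagger b\le N$.

For $\kappa\le1$ let $\vartheta=0$. For $\kappa>1$ define $\vartheta\in(-\pi/2,0)$ by $\cos\vartheta=\kappa^{-2}$. Set

$$W=e^{-i\sqrt N\bar xp_X}e^{i\vartheta J_y},\qquad \bar x=-\kappa\sin\vartheta/\sqrt2 .$$

Up to a scalar, one has exactly

$$W^\dagger HW=a^\dagger a+\max(1,\kappa^2)\,b^\dagger b+\min(\kappa,\kappa^{-1})\,Xy_N-\sqrt{2/N}\,\kappa\sin\vartheta\,Xb^\dagger b .\tag{2}$$

We expand this as $H_2+N^{-1/2}H_3+N^{-1}H_4$ plus a remainder, where $H_2$ is quadratic and

$$H_3=-\sqrt2\,\kappa\sin\vartheta\,Xb^\dagger b,\qquad H_4=-\frac{\min(\kappa,\kappa^{-1})}{2\sqrt2}\,X(b^\dagger b^\dagger b+b^\dagger bb).$$

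The remainder is controlled by $|f-1+b^\dagger b/2N|\le(b^\dagger b/N)^2/2$.

The soft and hard modes $Q_\mp$ of $H_2$ have the frequencies [14]

$$\Omega_\mp^2=1\mp\kappa\quad(\kappa<1),\qquad \Omega_\mp^2=\tfrac12\Big[1+\kappa^4\mp\sqrt{(\kappa^4-1)^2+4}\Big]\quad(\kappa>1).\tag{3}$$

In the normal phase $Q_\mp=(X\mp y)/\sqrt2$. In the superradiant phase there is no 2:1 resonance, because

$$\Omega_+^2-4\Omega_-^2=\frac{4\Omega_-^4-5\Omega_-^2+2}{1-\Omega_-^2}>0 .\tag{4}$$

Let $|n,l\rangle$ be the real eigenstate of $H_2$ with $n$ soft and $l$ hard quanta, and write $|n\rangle=|n,0\rangle$. Its energy shift at order $1/N$ is the finite sum

$$k_n=\langle n|H_4|n\rangle-\sum_{j,l}\frac{|\langle n+j,l|H_3|n\rangle|^2}{j\Omega_-+l\Omega_+}.\tag{5}$$

This is a quadratic polynomial in $n$, since the cubic terms cancel between $(j,l)$ and $(-j,-l)$ for $l=0$ and are absent for $l>0$.

In the normal phase the purely soft quartic term is $\kappa Q_-^2(Q_-^2+P_-^2)/16$. Just above the QPT, the leading terms are $H_3\simeq\sqrt\delta\,Q_-^3/2$ and $H_4\simeq Q_-^4/16$, with $\Omega_-^2\simeq2\delta$. All other terms contribute $O(\delta^{-1/2})$ to (5). Therefore

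$$k_n-k_0=\begin{cases}\dfrac{\kappa}{32}\Big(\dfrac3\delta+1\Big)n^2+\text{a term linear in }n,&\kappa<1,\\[2mm]-\dfrac{3n(n+1)}{16\,\delta}+O(n^2\delta^{-1/2}),&\kappa>1.\end{cases}\tag{6}$$

## III. Quantum hysteresis in the DM

### A. The cycle and the two-level formula

The system starts in its ground state at $\lambda=0$. The coupling rises as $\lambda=\nu t$ to a fixed value $\lambda_*>1/2$ and then falls symmetrically, so that $\tau=2\lambda_*/\nu$. Reference [3] uses $\lambda_*=1$. Define

$$\beta=2\nu,\qquad \eta=\frac1{8N\nu},\qquad q=e^{-2\pi\eta},\qquad g(u)=\arg\Gamma(1+iu),$$

with the continuous branch $g(0)=0$. We let $N\to\infty$ with $\eta$ in a compact subset of $(0,\infty)$.

The symbol $\lesssim$ hides constants that grow at most polynomially with the level index. We repeatedly use Duhamel's bound: a trial state differs from the true solution by at most the time integral of the norm of its residual.

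We also need the Landau–Zener solution with its phase [15]. Consider

$$i\partial_u\psi=\begin{pmatrix}vu/2&G\\G&-vu/2\end{pmatrix}\psi,\qquad v,G>0,\qquad \zeta=G^2/v .$$

At large $|u|$ write $\psi_{1,2}\simeq c_{1,2}\exp\{\mp i[vu^2/4+\zeta\ln(\sqrt v|u|)]\}$. Then

$$c^{\rm out}=\begin{pmatrix}e^{-\pi\zeta}&r\\-r^*&e^{-\pi\zeta}\end{pmatrix}c^{\rm in},\qquad r(\zeta)=\sqrt{1-e^{-2\pi\zeta}}\;e^{i[g(\zeta)-\pi/4]} .\tag{7}$$

### B. Away from the critical point

We split the upward ramp at $\delta=\delta_0=s_0\beta^{2/3}$, where $s_0$ will be a small power of $N$.

**Lemma 1.** *In either region $\delta\ge\delta_0$, the evolution carries $W|n\rangle$ along with the phase factor $\exp[-i\int(n\Omega_-+k_n/N)\,dt]$, up to an $n$-independent phase and an error $\lesssim s_0^{-3/4}+N^{-c}$.*

*Proof.* The moving frame adds $-iW^\dagger\dot W$ to (2). Its leading part is $N^{-1/2}V$, where

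$$V=-\frac1{4\eta}\Big(\bar x'p_X+\frac{\vartheta'}{\sqrt2}\,p_y\Big)$$

and primes denote $\partial_\kappa$. Put $K_1=H_3+V$, and let $E_n$ be the eigenvalue of $H_2$ on $|n\rangle$. Take the trial state $\psi_0+N^{-1/2}\psi_1+N^{-1}\psi_2$ with phase factor $e^{-i\int(E_n+e_n/N)dt}$, where $\psi_0=|n\rangle$ and

$$(H_2-E_n)\psi_1=-K_1\psi_0,\qquad (H_2-E_n)\psi_2=(e_n-H_4+iN\partial_t)\psi_0-K_1\psi_1 .$$

Solvability fixes $e_n$. There is no Berry phase because $\psi_0$ is real. The $H_3$–$V$ cross terms cancel because $H_3$ is real and $V$ is imaginary. The $V$–$V$ term does not depend on $n$ because $V$ is linear. Thus $e_n-e_0=k_n-k_0$.

Near the QPT, $Q_-\lesssim\delta^{-1/4}$, $P_-\lesssim\delta^{1/4}$, and the hard variables are $\lesssim1$. Moreover $\sin\vartheta=O(\delta^{1/2})$ and $V=O(\delta^{-1/2})P_-+O(\delta^{1/2})P_+$. With $\epsilon=(N\delta^{3/2})^{-1/2}$ this gives

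$$N^{-1/2}K_1\lesssim\delta^{1/2}\epsilon,\qquad N^{-1}H_4\lesssim\delta^{1/2}\epsilon^2,\qquad \partial_t\lesssim\delta^{1/2}\epsilon^2 .$$

The omitted terms of the Hamiltonian are $\lesssim\delta^{1/2}\epsilon^3$, and every energy denominator is at least a constant times $\delta^{1/2}$. Hence $N^{-j/2}\psi_j\lesssim\epsilon^j$, and the residual is $\lesssim\delta^{1/2}\epsilon^3$. Its time integral is

$$\lesssim N^{-1/2}\int_{\delta_0}\delta^{-7/4}\,d\delta\lesssim s_0^{-3/4}.$$

Away from the QPT, the denominators in $\psi_1$ never vanish, by (4). Those in $\psi_2$ are finitely many analytic functions of $\kappa$. They vanish to finite order at finitely many points, including $\kappa=0$. Within a distance $\ell$ of these points we omit $\psi_2$. The residual there is $\lesssim1/N$, which costs $\lesssim\ell$. Elsewhere the cost is $\lesssim N^{-1/2}\ell^{-K}$ for a fixed $K$. We take $\ell$ to be a small negative power of $N$.

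Finally, projecting the trial state onto $b^\dagger b\le N$ changes it by $\lesssim\delta^{-1/2}/N$ and does not increase the residual. ∎

### C. The critical window

Let $t_c$ be the crossing time, and put $s=\beta^{1/3}(t-t_c)$ and $Q_-=\beta^{-1/6}x$. In the normal-phase variables, the soft part of $\beta^{-1/3}H$ is to leading order

$$h(s)=\frac{p^2}2-\frac{s\,x^2}2+\frac{\eta\,x^4}4,\qquad [x,p]=i .\tag{8}$$

**Lemma 2.** *Let $\chi(s)$ evolve under $h$ from the $m$th oscillator state of frequency $\sqrt{s_0}$ at $s=-s_0$. For $|s|\le s_0$, the product of $\chi(s)$ and the hard vacuum solves the DM, up to an $m$-independent phase and an error $\lesssim s_0^KN^{-1/6}$, with $K$ fixed.*

*Proof.* The largest omitted term is $\beta^{-1/3}N^{-1}Q_-^3Q_+$, which is of order $N^{-1/6}x^3$. The variation of the hard frequency contributes $O(s_0N^{-1/3})$, and the other terms carry higher powers of $1/N$. It therefore suffices to show that all norms $\|x^ip^j\chi\|$ grow polynomially in $m$ and $s_0$.

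Let $\tilde h=h+C(1+s^2)$ with $C$ large. The elliptic estimate for the quartic oscillator gives

$$(1+|s|)^l\|x^ip^j\chi\|\le C_k\|\tilde h^k\chi\|\qquad\text{for } i+2j+2l\le4k .$$

It is uniform in $s$, as one sees by rescaling $x$ by $\sqrt{1+|s|}$. Since $\tilde h$ commutes with $h$,

$$\partial_s\|\tilde h^k\chi\|\le\|(\partial_s\tilde h^k)\chi\|\le C_k'(1+|s|)^{-1}\|\tilde h^k\chi\| .$$

Integration gives the polynomial bound. ∎

For $s<0$, let $|m\rangle$ denote the oscillator states of frequency $\sqrt{-s}$. For $s>0$, let $|n,R\rangle$ be those of frequency $\sqrt{2s}$ centered at $x_0=\sqrt{s/\eta}$, and let $|n,L\rangle$ be their parity images.

The construction in Lemma 1 applies to (8), with $\epsilon=|s|^{-3/4}$ and no hard mode. It gives solutions equal to $e^{-i\gamma_m^-}|m\rangle$ as $s\to-\infty$, and to $e^{-i\gamma_n^+}|n,R/L\rangle$ as $s\to+\infty$, with errors $\lesssim|s|^{-3/4}$. Their phases are

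$$\begin{aligned}\gamma_m^--\gamma_0^-&=-\tfrac23|s|^{3/2}m-\tfrac{3\eta}8m(m+1)\ln|s|,\\ \gamma_n^+-\gamma_0^+&=\tfrac{2\sqrt2}3s^{3/2}n-\tfrac{3\eta}4n(n+1)\ln s .\end{aligned}\tag{9}$$

These solutions define isometries $\mathcal W_\mp$ into the solution space, and the scattering matrix $S=\mathcal W_+^\dagger\mathcal W_-$.

The incoming states are complete. To see this, take a Schwartz solution and put $r=-s$, $E=\langle h\rangle$ and $\mathcal V=\langle xp+px\rangle/2$. Then $|\mathcal V|\le E/\sqrt r$, and Heisenberg's equations give

$$\frac d{dr}\Big(E-\frac{\mathcal V}{4r}\Big)\le\frac E{2r}+\frac{\mathcal V}{4r^2}.$$

So $E=O(\sqrt r)$, and the mean oscillator number stays bounded. No norm escapes to infinitely high levels, and $\mathcal W_-$ is unitary.

At $s=\pm s_0$, these states match the states $W|n\rangle$ of Lemma 1 up to $\lesssim s_0^KN^{-1/3}$. On the normal side only the hard frequency differs, by $O(\delta_0)$. On the superradiant side there are three differences:

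- Replacing $J_y$ in $W$ by $-\sqrt{N/2}\,p_y$ costs $\lesssim|\vartheta|N^{-1/2}(s_0N^{1/3})^{3/2}$.
- The centers differ by $O(\sqrt N\delta_0^{3/2})$.
- The normal modes and frequencies differ by a relative $O(\delta_0)$.

### D. Amplitudes and phases of one crossing

Define orthonormal polynomials, of discrete $q$-Hermite type, by $\mathcal H_0=1$ and

$$\xi\,\mathcal H_m=b_{m+1}\mathcal H_{m+1}+b_m\mathcal H_{m-1},\qquad b_m=q^{(m-1)/4}\sqrt{1-q^{m/2}} .$$

With $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$, set

$$P_n=(q^{1/2};q)_\infty\,\frac{q^{n/2}}{(q;q)_n}.\tag{10}$$

**Lemma 3.** *$S$ is unitary. Its elements from an even $m$ to $(|n,R\rangle+|n,L\rangle)/\sqrt2$ are, up to a global phase,*

$$S_{nm}=(-1)^n\sqrt{P_n}\;\mathcal H_m(q^{n/2})\;e^{i(\alpha_m^--\alpha_n^+)},\tag{11}$$

$$\alpha_m^-=\sum_{j=1}^m\Big[g\big(\tfrac{j\eta}2\big)-\tfrac\pi4-\tfrac32j\eta\ln2\Big],\qquad \alpha_n^+=\sum_{j=1}^n\Big[g(j\eta)-\tfrac\pi4-\tfrac72j\eta\ln2\Big].$$

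*Proof.* We use the Flaschka–Newell Lax pair [16] with $x,p$ promoted to operators. For noncommutative Lax pairs and quantized monodromy see [17]. The use of a compatible auxiliary evolution to solve a Landau–Zener problem follows [18].

*Step 1: a conserved operator.* Add an auxiliary spin, let $d=\sqrt{\eta/2}$, and define

$$\mathcal K=h+z\sigma_3+d\,x\sigma_1,\qquad B=(4z^2+s-\eta x^2)\sigma_3+4dz\,x\sigma_1-2d\,p\,\sigma_2 .$$

Direct computation gives $\partial_z\mathcal K=\partial_sB$ and $[\mathcal K,B]=0$. The equations $i\partial_s\Psi=\mathcal K\Psi$ and $i\partial_z\Psi=B\Psi$ are therefore compatible. Both flows preserve Schwartz functions: the first by the estimate in Lemma 2, and the second as a symmetric hyperbolic system with finite propagation speed and polynomial coefficients.

Let $\mathcal U_s$ be the $z$-propagator, and define the weak limit

$$T(s)=\lim_{Z\to\infty}e^{i\Phi_0\sigma_3}\,\mathcal U_s(Z,-Z)\,e^{i\Phi_0\sigma_3},\qquad \Phi_0=\tfrac43Z^3+sZ .$$

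It exists for $s\neq0$ because the trial states of Step 3 have integrable residuals at $z=\pm\infty$. At $z=\pm Z\to\pm\infty$, the term $dx\sigma_1$ oscillates rapidly and drops out of the $s$-evolution in the strong limit. Compatibility on a rectangle in the $(s,z)$ plane then shows that $T(s)$ is conserved by the evolution under $h$. We compute it as $s\to\mp\infty$.

*Step 2: the form of $B$.* In both limits we write

$$B=\begin{pmatrix}\mu+\tilde\mu&C\\C^\dagger&-\mu-\tilde\mu\end{pmatrix},$$

and let $c$ be the lowering operator of the local oscillator, whose frequency is $w$.

For $s<0$ we have $w=\sqrt{-s}$ and

$$\mu=4z^2-w^2,\qquad\tilde\mu=-\eta x^2,\qquad C=\sqrt{\eta/w}\,\big[(2z+w)c+(2z-w)c^\dagger\big].$$

For $s>0$ we work in the right well, with $w=\sqrt{2s}$ and $\rho=\sqrt{4z^2+w^2}$. We rotate the spin by $e^{-i\alpha\sigma_2/2}$, where $\cos\alpha=2z/\rho$ and $0<\alpha<\pi$. Up to an off-diagonal term of size $O(1/\rho)$,

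$$\mu=2z\rho,\qquad\tilde\mu=-\eta(x-x_0)^2\cos\alpha,\qquad C=\sqrt{\eta/w}\,\big[(\rho+w)c+(\rho-w)c^\dagger\big].$$

The effective energies are $\mu+\tilde\mu+CC^\dagger/2\mu$ and $-\mu-\tilde\mu-C^\dagger C/2\mu$. In both cases their $c^2$ and $c^{\dagger2}$ terms cancel exactly. Integrating them in $z$ gives, for $s<0$,

$$\Phi_\uparrow(z)=\Phi_\downarrow(-z)=\tfrac43z^3+sz+\tfrac\eta2\big[(m+1)\ln|2z-w|-m\ln|2z+w|\big],$$

and for $s>0$,

$$\Phi_{\uparrow,\downarrow}=\pm\Big[\frac{\rho^3}6+\eta\big(n+\tfrac12\big)\ln\frac{2|z|}{\rho+w}\Big]+\frac\eta2\ln|2z| .$$

At large $|z|$ these reproduce $\Phi_0$, plus a scalar logarithm that cancels between the two ends.

*Step 3: errors.* Let $u$ be the distance to the nearest zero of $\mu$. On a fixed level $\phi$ we have $|\mu|\asymp u(u+w)$, $C/\mu=O(w^{-1/2}/u)$ and $\tilde\mu=O(1/w)$.

The trial state $e^{-i\Phi_\uparrow}(\phi,\,C^\dagger\phi/2\mu)$ leaves in its lower component a residual of order

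$$\bar r=w^{-1/2}u^{-2}+(u+w)^{-1}.$$

We cancel it by a correction equal to that residual divided by $2\mu$. The total residual is then $O(\bar r\,w^{-1/2}/u)$. Its integral over $u>Lw^{-1/2}$ is $O(L^{-2})+o(1)$. The lower branch is treated in the same way.

In each window $u\le Lw^{-1/2}$, the rescaled generator converges to a sum of two-level problems. Taking $w\to\infty$ and then $L\to\infty$, we may therefore apply (7) at each zero of $\mu$.

*Step 4: the two limits.* For $s<0$, the crossing at $z=w/2$ couples $|{\uparrow},m-1\rangle$ to $|{\downarrow},m\rangle$, with $v=8w$ and $\zeta=\eta m/2$. Matching $\Phi_{\uparrow,\downarrow}$ to the convention of (7) multiplies $r$ by the phase factor with argument

$$-\tfrac23w^3-\tfrac32\eta m\ln(2w).$$

The basis (9) adds $\gamma^-_{m-1}-\gamma^-_m$ to this argument, which removes all dependence on $w$. The crossing at $z=-w/2$ is the mirror image, with the opposite sign of $G$. Define

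$$A|m\rangle=r(\eta m/2)\,2^{-3i\eta m/2}|m-1\rangle,\qquad D|m\rangle=q^{m/4}|m\rangle,\qquad M=A^\dagger D+DA .$$

In the incoming basis, $T$ equals

$$T_-=\begin{pmatrix}q^{1/4}D&A\\-A^\dagger&D\end{pmatrix}\begin{pmatrix}D&A^\dagger\\-A&q^{1/4}D\end{pmatrix}=\begin{pmatrix}q^{1/4}D^2-A^2&q^{1/2}M\\-M&q^{1/4}D^2-A^{\dagger2}\end{pmatrix}.$$

For $s>0$ there is one crossing, at $z=0$, with $v=4w$ and $\zeta=\eta n$. The matching phase is $w^3/3-\eta n\ln(4w^3)$, and $\gamma^+_{n-1}-\gamma^+_n$ again removes $w$. The spin frame is rotated by $\pi$ at $z=-\infty$. Hence, in the right well,

$$T_+=\begin{pmatrix}-Y&q^{1/2}\Lambda\\-\Lambda&-Y^\dagger\end{pmatrix},\qquad Y|n\rangle=r(\eta n)\,2^{-7i\eta n/2}|n-1\rangle,\qquad\Lambda|n\rangle=q^{n/2}|n\rangle .$$

In the left well $\Lambda$ changes sign. As a check, the powers of 2 agree with those in the classical connection formulas [7].

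*Step 5: solving for $S$.* Both $T_\pm$ are unitary. Conservation of $T$ gives $ST_-=T_+S$, and the same relation for the adjoints. Completeness of the incoming states gives $SS^\dagger=1$. So $S^\dagger S$ is a nonzero projector that commutes with parity and with the entries of $T_-$.

The vacuum is the only even eigenvector of $q^{1/4}D^2-A^2$ with eigenvalue $q^{1/4}$, and it is cyclic for $M$. It follows that $S^\dagger S=1$.

The upper-left entry of $ST_-=T_+S$ gives

$$YS|0\rangle=-q^{1/4}S|0\rangle .$$

This recursion fixes $S_{n0}$, with the normalization given by Euler's identity $\sum_nx^n/(q;q)_n=1/(x;q)_\infty$. The lower-left entry gives $\langle n,R|SM=q^{n/2}\langle n,R|S$. After the phases $\alpha^-_m$ are extracted, this is the recursion for $\mathcal H_m$. ∎

## IV. Results and discussion

### A. The state after the cycle

Let $\delta_*=2\lambda_*-1$, and let $\theta=(2/\nu)\int_{1/2}^{\lambda_*}\Omega_-\,d\lambda$ be the dynamical phase of one soft quantum between the crossings. Define

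$$\begin{aligned}\Theta_n={}&n\Big(\theta-\frac\pi2\Big)+\eta\,n(n+1)\ln\frac{\nu}{2^{5/2}\delta_*^{3/2}}\\&+8\eta\int_0^{\delta_*}\Big[k_n-k_0+\frac{3n(n+1)}{16\,\delta}\Big]d\delta+2\sum_{j=1}^ng(j\eta).\end{aligned}\tag{12}$$

The integral is taken in the superradiant phase and converges by (6). The first three terms form a quadratic polynomial in $n$. The last is the many-level Stokes phase. For even $m$, put

$$C_m=e^{i\Xi_m}\sum_{n\ge0}P_n\,\mathcal H_m(q^{n/2})\,e^{-i\Theta_n},\qquad \Xi_m=\sum_{j=1}^mg\big(\tfrac{j\eta}2\big)+\frac{\eta m^2}4\Big(\ln\frac\nu4+\frac54\Big),\tag{13}$$

and put $C_m=0$ for odd $m$.

**Theorem.** *Fix $\lambda_*>1/2$ and a compact range of $\eta>0$. There is a constant $c>0$ such that, for suitable real phases $\phi_0$ and $\phi_1$,*

$$\Big\|\,|\psi(\tau)\rangle-\sum_{m\le N}e^{i(\phi_0+m\phi_1)}\,C_m\,\frac{(a^\dagger-b^\dagger)^m}{\sqrt{2^mm!}}\,|0\rangle\Big\|=O(N^{-c}).\tag{14}$$

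The phase $\phi_1$ is a local rotation of light and matter. It affects neither the fidelity nor the entanglement.

*Proof.* We first bound the tails. The recursion gives $|\mathcal H_m(\xi)|\le C^{m^2}$ for $|\xi|\le1$. For $m\le\ln^2N$, the part of the $m$th column of $S$ with $n>\ln^6N$ is therefore smaller than every power of $N$.

The $n$th row of $S$, resolved into wells, is an eigenvector of $M$ with eigenvalue $\pm q^{n/2}$. The entries of $M$ decay as $q^{m/4}$, so the part of that row beyond $m$ has norm at most $\min(1,Cq^{m/4-n/2})$. Summing against $\sqrt{P_n}\le Cq^{n/4}$ gives

$$\Big(\sum_{j>m}|C_j|^2\Big)^{1/2}=O(q^{m/8}).\tag{15}$$

Also $\sum_m|C_m|^2=1$, because $S$ is unitary.

Let $U$ be the propagator of the upward ramp, and take $s_0$ to be a sufficiently small power of $N$. For even $m\le\ln^2N$, Lemmas 1–3 give

$$U|m\rangle=e^{-i\chi_m}\sum_{n\le\ln^6N}S_{nm}\,e^{-i\varphi_n}\,|n,{\rm cat}\rangle+O(N^{-c}).$$

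Here $|n,{\rm cat}\rangle$ is the even combination of $W|n\rangle$ and its parity image at $\lambda_*$. These vectors are real. They are orthonormal up to a negative power of $N$, because the two wells are a distance of order $\sqrt N$ apart.

The phase $\varphi_n$ is $\gamma_n^+(s_0)$ plus the superradiant phase of Lemma 1. Since $dt=4\eta N\,d\delta$, equations (6) and (9) show that the cutoff $s_0$ cancels, up to a negative power of $N$:

$$\varphi_n-\varphi_0=\frac{n\theta}2-\frac{3\eta}4n(n+1)\ln\frac{\delta_*}{\beta^{2/3}}+4\eta\int_0^{\delta_*}\Big[k_n-k_0+\frac{3n(n+1)}{16\,\delta}\Big]d\delta .$$

Likewise, $\chi_m$ is the normal-phase integral of Lemma 1 minus $\gamma_m^-(-s_0)$. It is quadratic in $m$, and its $m^2$ coefficient is

$$\frac\eta8\int_{\delta_0}^1\Big(\frac3\delta-2-\delta\Big)d\delta+\frac{3\eta}8\ln s_0=-\frac\eta4\ln\beta-\frac{5\eta}{16}+O(\delta_0).$$

The Hamiltonian is real and the cycle is symmetric in time, so the downward propagator is the transpose $U^{\mathsf T}$. Up to a global phase,

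$$\langle m|\psi(\tau)\rangle=(U|m\rangle)^{\mathsf T}\,U|0\rangle=e^{-i\chi_m}\sum_nS_{nm}S_{n0}\,e^{-2i\varphi_n}+O(N^{-c}).$$

Now insert (11). We have $2(\varphi_n-\varphi_0)+2\alpha_n^+=\Theta_n$, and $\alpha_m^--\chi_m$ equals $\Xi_m$ plus an affine function of $m$. By (15), the amplitudes with $m\le\ln^2N$ exhaust the norm of $\psi(\tau)$ up to a negative power of $N$. Decreasing $c$ gives (14). ∎

### B. Return fidelity

The $m=0$ term of (14) gives

$$F(\tau)=|\langle\psi(0)|\psi(\tau)\rangle|=\mathcal F+O(N^{-c}),\qquad\mathcal F=\Big|\sum_{n\ge0}P_ne^{-i\Theta_n}\Big| .\tag{16}$$

We draw four consequences. Limits in $\eta$ are taken after $N\to\infty$.

**(i) The two-level limit.** Normalization of the weights gives

$$1-\mathcal F^2=4\sum_{n<n'}P_nP_{n'}\sin^2\frac{\Theta_n-\Theta_{n'}}2 .\tag{17}$$

For large $\eta$ this becomes $4e^{-\pi\eta}\sin^2(\Theta_1/2)+O(e^{-2\pi\eta})$. This is the LZS law used in [3], now with its transition probability $\exp[-\pi/(8N\nu)]$ and its phase determined.

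**(ii) Period and mean of the fringes.** The phase $\theta$ advances by $2\pi$ over

$$\Delta\tau=2\pi\lambda_*\Big/\!\int_{1/2}^{\lambda_*}\Omega_-\,d\lambda ,$$

which does not depend on $N$. Over this interval the other terms of each $\Theta_n$ change by $O(\ln N/N)$. The mean of $F^2$ over one period therefore tends to

$$\sum_nP_n^2=\left[\frac{(q^{1/2};q)_\infty}{(q;q)_\infty}\right]^2\sum_{k\ge0}(-1)^kq^{k(k+1)/2}.\tag{18}$$

To obtain this form, expand $(q^{n+1};q)_\infty$ and sum over $n$, using Euler's two identities [19].

As $\eta\to0$, the prefactor equals $(1-q)/\Gamma_q(1/2)^2\sim2\eta$, and the alternating series tends to $1/2$. The mean return probability is then asymptotic to $1/(8N\nu)$.

**(iii) No perfect return.** A two-level system returns exactly at every constructive fringe. The DM does not. The third difference of $\Theta_n$ removes the quadratic polynomial in (12), and with it all dependence on $\lambda_*$ and all separate dependence on $N$:

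$$D_n=\Theta_{n+3}-3\Theta_{n+2}+3\Theta_{n+1}-\Theta_n=2\big[g((n+3)\eta)-2g((n+2)\eta)+g((n+1)\eta)\big].$$

The function $g''(u)=\sum_{k\ge1}2ku/(k^2+u^2)^2$ is positive and behaves as $1/u$ at infinity. Hence $0<D_n<2\pi$ for large $n$.

By the triangle and Cauchy–Schwarz inequalities,

$$\sin^2\frac{D_n}2\le10\Big[\sin^2\frac{\Theta_{n+3}-\Theta_n}2+\sin^2\frac{\Theta_{n+2}-\Theta_{n+1}}2\Big].$$

The weights are log-concave, so $P_{n+1}P_{n+2}\ge P_nP_{n+3}$. Keeping only these pairs in (17), we find

$$1-\mathcal F^2\ \ge\ \frac25\sum_{n\ge0}P_nP_{n+3}\sin^2\frac{D_n}2\ >\ 0 .\tag{19}$$

This lower bound depends on $N\nu$ alone. No choice of turning point or fringe removes the hysteresis.

**(iv) The reversibility threshold.** By (i), $\mathcal F\to1$ as $\eta\to\infty$. We now show that $\mathcal F\to0$ as $\eta\to0$, uniformly in the quadratic part of $\Theta_n$.

Put $y_n=q^n/(1-q)$. Equation (10) gives $P_n\le C\eta\,y_n^{1/2}e^{-qy_n}$. The window $|\ln y_n|\le R$ has length $O(R/\eta)$ and carries all but $O(e^{-R/2})$ of the weight. Within it, $n\eta\sim\ln(1/\eta)/2\pi$.

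By the midpoint rule, $\Theta_n$ agrees on this window, up to $o(1)$, with a quadratic polynomial plus $2\int^{n+1/2}g(\eta t)\,dt$. The third derivative of this function is comparable to $\lambda_3=\eta^2/\ln(1/\eta)$.

Van der Corput's test [20] bounds an exponential sum of length $\ell$, whose phase has third derivative comparable to $\lambda_3$, by $O(\ell\lambda_3^{1/6}+\ell^{1/2}\lambda_3^{-1/6})$. The weights are unimodal with maximum $O(\eta)$. Summation by parts therefore gives

$$\mathcal F\le Ce^{-R/2}+C_R\,[\eta\ln(1/\eta)]^{1/6}+o(1).$$

Letting $\eta\to0$ and then $R\to\infty$ proves the claim.

### C. Residual light-matter entanglement

Expanding $(a^\dagger-b^\dagger)^m$ in (14) gives, up to local phases, the amplitude for $k$ photons and $l$ excited qubits:

$$\mathsf G_{kl}=C_{k+l}\;2^{-(k+l)/2}\binom{k+l}k^{1/2}.$$

Fannes' inequality [21] states that two states in dimension $d$ at small trace distance $\varepsilon$ have entropies differing by $O(\varepsilon\ln(d/\varepsilon))$. The matter subsystem has dimension $N+1$, so the power-law error in (14) survives this logarithm. By (15), the same inequality shows that truncations of $\mathsf G$ have exponentially convergent entropies. After decreasing $c$, the von Neumann entropy is

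$$S_N(\tau)=-\operatorname{tr}\big[\mathsf G\mathsf G^\dagger\ln(\mathsf G\mathsf G^\dagger)\big]+O(N^{-c}).\tag{20}$$

The entanglement cannot vanish. Suppose that $\mathsf G$ has rank one. For even $m\ge2$ we then have $\mathsf G_{m0}\mathsf G_{1,m-1}=\mathsf G_{10}\mathsf G_{m,m-1}=0$, which forces $C_m=0$. This would give $\mathcal F=1$, contradicting (19).

At fixed $\eta$, the even unit vectors satisfying (15) and (19) form a compact set on which the entropy is continuous. Consequently

$$0<s_1(\eta)\le S_N(\tau)\le s_2(\eta)<\infty$$

for all large $N$. A cycle of duration proportional to $N$ always leaves light and matter entangled, by an amount that neither vanishes nor grows with $N$.

## V. Conclusions

For cycle times proportional to $N$, equations (12)–(14) provide the many-level extension of the LZS description that was left open in [3]. The rapidly varying phases noted for other models in [13] enter here only through a quadratic polynomial in the level number. The remaining Stokes phase depends on $N\nu$ alone, and it forbids a perfect return. The same formula gives the fringe period, the mean return probability, the reversibility threshold and the residual entropy.

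The result is asymptotic, and we have not optimized the exponent $c$ or the constants, so no accuracy is claimed at a particular small $N$. Cycle times of order one or $\ln N$ lie outside the theorem. We have also treated only the resonant model. With detuning, the absence of a 2:1 resonance expressed by (4) can fail, and the resulting exchange between the soft and hard modes would need a separate analysis.
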